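\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Picard group of hyperelliptic moduli in all characteristics]
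{Picard group and class groups of the moduli space of hyperelliptic curves
in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the Picard group and the class group of the coarse moduli space of
hyperelliptic curves of genus $g$ over every field and every normal noetherian
base. Over an algebraically closed field we also find the local class group at
every closed point. The Picard group over a field is non-trivial exactly when the
characteristic is $2$ and $g\equiv 3 \pmod 4$. As an application, the locus of
curves without extra automorphisms carries a tautological family exactly when the
genus and the characteristic are both $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge 2$ be an integer and let $k$ be a field of characteristic $p\ge 0$. No
restriction is placed on $p$. We write $\HH_g$ for the stack of smooth
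hyperelliptic curves of genus $g$ over $k$ and $H_g$ for its coarse moduli space.
The open subset $H_g^0\subset H_g$ consists of the curves whose only non-trivial
automorphism is the hyperelliptic involution $\iota$.

The group $\Pic(\HH_g)$ is cyclic, of order $4g+2$ for even $g$ and $8g+4$ for odd
$g$. This is due to Arsie and Vistoli \cite{AV} for $p\nmid 2g+2$ and to Bertin
\cite{Ber} for $p=2$. Cornalba \cite{Cor} treated the stack of stable
hyperelliptic curves over $\mathbb{C}$. Picard groups over general bases were
computed for the stack of elliptic curves in \cite{FO} and for stacks of
configurations on $\P^1$ in \cite{Pla}.

The coarse space was studied by Gorchinskiy and Viviani \cite{GV1,GV2}. For
$p\nmid 2g+2$ and $(g,p)\ne(2,5)$ they proved that $\Cl(H_g)$ is cyclic, of order
$4g+2$ if $g\ge3$ and of order $5$ if $g=2$. They deduced that $H_g^0$ carries no
tautological family for odd $g$. For $p\nmid(2g+1)(2g+2)$ they showed that
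$\Pic(H_g)=0$. Apart from Igusa's description of $H_2$ in \cite{Igu}, we know of
no work on these groups in the excluded characteristics.

Here we remove all hypotheses on the characteristic. The formulas of \cite{GV1}
turn out to hold for every $p\ne 2$, and both fail for $p=2$, although the Picard
group of the stack does not change. Namely, Theorem \ref{main} says that
$$
\Pic(H_g)=\begin{cases}\Z/2\Z&\text{if } p=2 \text{ and } g\equiv3 \pmod 4,\\
0&\text{otherwise,}\end{cases}
$$
$$
\Cl(H_g)=\begin{cases}\Z/5\Z&\text{if } p\ne2 \text{ and } g=2,\\
\Z/(8g+4)\Z&\text{if } p=2 \text{ and } g \text{ is odd},\\
\Z/(4g+2)\Z&\text{otherwise.}\end{cases}
$$
Corollary \ref{base} extends this to any normal noetherian base, in particular to
$\Z$. In Theorem \ref{taut} we prove that a tautological family over $H_g^0$
exists if and only if $g=p=2$.

The formulas come from a finer result, Theorem \ref{local}, which decides for
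every curve $C$ which line bundles on $\HH_g$ descend to a neighbourhood of $[C]$
in $H_g$. It gives the local class groups of $H_g$ (Corollary \ref{localclass}).
When $p$ divides the order of $\Aut(C)$, descent cannot be read off from the action
of $\Aut(C)$ on the fibre of the line bundle, which is the tool used in
\cite{GV1}. We find the additional obstruction in terms of a Sylow $p$-subgroup of
$\Aut(C)$. For instance, if $p=2$ and $g$ is even, it vanishes exactly when this
subgroup embeds in the dihedral group $D_8$ of order $8$.

Section \ref{sec-aux} collects auxiliary results. The local theorem is stated in
section \ref{sec-local} and proved there for $p\ne2$. Section \ref{sec-two} treats
$p=2$, and section \ref{sec-global} contains the global consequences.

\section{Auxiliary results on the stack and on extra automorphisms}\label{sec-aux}

A family $\F\to S$ of hyperelliptic curves is, in a unique way, a finite flat
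double cover $\varphi:\F\to\PP$ of a family $\pi:\PP\to S$ of $\P^1$ (see
\cite[Theorem 5.5]{LK}). The line bundle $\LL=\varphi_*\OO_\F/\OO_\PP$ has degree
$-g-1$ on the fibres. Put
$$
\eps=\begin{cases}1&\text{if $g$ is odd,}\\2&\text{if $g$ is even,}\end{cases}
\qquad N=\frac{8g+4}{\eps}.
$$
Following \cite[Theorem 4.1]{GV1}, define a line bundle $\GG$ on the stack by
\begin{equation}\label{defG}
\pi^*\GG=\LL^{\eps}\otimes\omega_{\PP/S}^{-\eps(g+1)/2}.
\end{equation}
This definition makes sense over $\Z$. \'Etale locally on $S$ the family has an
equation
\begin{equation}\label{weier}
y^2+h(x)y=f(x),\qquad \deg h\le g+1,\quad \deg f\le 2g+2,
\end{equation}
and then $\GG$ is generated by
\begin{equation}\label{eta}
\eta=y^{\otimes\eps}\otimes(dx)^{-\eps(g+1)/2},
\end{equation}
where $y$ is taken modulo $\OO_\PP$.

The next statement is essentially contained in \cite{AV}, \cite{Ber} and
\cite{GV1}. We recall the argument, since we need it over every field.

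\begin{proposition}\label{stack}
The stack of hyperelliptic curves is smooth over $\Z$ with geometrically integral
fibres, and $\GG^N$ is trivial on it. Over any field $k$, the group $\Pic(\HH_g)$
is cyclic of order $N$ with generator $\GG$, and $\OO(\HH_g)^*=k^*$.
\end{proposition}

\begin{proof}
The stack is the quotient $[X/B]$, where $X\subset\mathbb{A}^{3g+5}$ is the open
set of pairs $(h,f)$ defining smooth curves and
$B=\mathbb{G}_a^{g+2}\rtimes(GL_2/\mu_{g+1})$ is the group of changes of
coordinates. The group $B$ is smooth with connected fibres. Its characters are
the powers of $\det^{\eps(g+1)/2}$. Up to inversion, this character defines $\GG$
and has weight $\eps$ on the torus that rescales $y$.

The complement of $X$ is the zero set of the integral polynomial
$\Delta=2^{-4g-4}\,{\rm disc}(h^2+4f)$ (see \cite[\S2]{Liu}). It is a
semi-invariant of weight $8g+4$ for this torus, so it trivializes $\GG^N$.
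Moreover, $\Delta$ is irreducible over every field. For $p\ne2$ this is the
classical irreducibility of the discriminant. For $p=2$, Bertin
\cite[\S3.2]{Ber} shows that the complement of $X$ is defined by an absolutely
irreducible polynomial of weight $8g+4$, which must then be proportional to
$\Delta$. Hence over $k$ we have $\Pic(X)=0$ and $\OO(X)^*=k^*\Delta^\Z$.
Therefore $\Pic(\HH_g)$ is the character group of $B$ modulo the character of
$\Delta$, and invariant units are constant.
\end{proof}

We shall use the standard properties of the morphism $\Phi:\HH_g\to H_g$ (see
\cite{KM} and \cite[\S2.2]{AbV}). It is a homeomorphism, its formation commutes
with flat base change, and $\Phi_*\OO=\OO$. In particular, $H_g$ is normal and
$\Phi^*$ is injective on Picard groups of open subsets. Let $R$ be the strictly
henselian local ring of $\HH_g$ at a geometric point $C$, and let
$\Gamma=\Aut(C)$. Over the strict henselization of $H_g$ at $[C]$, the morphism
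$\Phi$ becomes $[\Spec R/\Gamma]\to\Spec R^\Gamma$.

From now until the end of section \ref{sec-two}, the field $k$ is algebraically
closed. We call $\Aut(C)/\langle\iota\rangle\subset PGL_2(k)$ the reduced group of
$C$. For $p>0$, a finite $p$-subgroup of $PGL_2(k)$ is conjugate to a group of
translations $\sigma_v:x\mapsto x+v$, where $v$ runs over a subgroup $V\subset k$.
We write $q=|V|$ and $\delta_v=\sigma_v-1$. Let $k[x]_{\le d}$ be the space of
polynomials of degree at most $d$.

\begin{lemma}\label{free}
If $q$ divides $d+1$, then $k[x]_{\le d}$ is a free $k[V]$-module.
\end{lemma}

\begin{proof}
Evaluation on $V$ identifies $k[x]_{\le q-1}$ with the regular representation. The
polynomial $L=\prod_{v\in V}(x+v)$ is invariant, and $k[x]_{\le d}$ is a direct sum
of modules $L^i\,k[x]_{\le q-1}$.
\end{proof}

Suppose that $p=2$. Once the coordinate $x$ is chosen, $C$ has a unique
Artin--Schreier equation
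\begin{equation}\label{AS}
Y^2+Y=\sum_a F_a
\end{equation}
of the following form. The index $a$ runs over the branch points, and $F_a$ is a
polynomial in $1/(x-a)$, or in $x$ if $a=\infty$, with only odd exponents. If
$\deg F_a=2e_a-1$, then $\sum e_a=g+1$. Put $F=F_\infty$ and $e=e_\infty$, both
being zero if $\infty$ is not a branch point. Put also
$$
h_*=\prod_{a\ne\infty}(x-a)^{e_a},\qquad f_*=h_*^2\sum_{a\ne\infty}F_a .
$$
Then $y^2+h_*y=h_*^2F+f_*$ is an equation of $C$ of the form \eqref{weier}.

By uniqueness of \eqref{AS}, a group of translations $V$ lies in the reduced group
if and only if $h_*$ and $f_*$ are $V$-invariant and
\begin{equation}\label{Pv}
\delta_vF=P_v^2+P_v\quad\text{for some } P_v\in k[x]\qquad(v\in V).
\end{equation}
In this case $q$ divides $g+1-e$. The lifts of $\sigma_v$ send $Y$ to $Y+P_v$ or to
$Y+P_v+1$. Their square is $\iota^{Q(v)}$, where
$$
Q(v)=P_v+\sigma_vP_v\in\FF_2
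$$
is a quadratic form on $V$. For $q=4$, the preimage of $V$ in $\Aut(C)$ is
isomorphic to $D_8$ if and only if $Q$ vanishes on exactly two non-zero elements.

\begin{remark}\label{examples}
Let $F$ and $V$ satisfy \eqref{Pv}, and let $g+1-e$ be a non-negative multiple of
$q$. Adding to $F$ the sum of $1/(x-a)$ over $(g+1-e)/q$ cosets of $V$, we get a
curve of genus $g$ whose reduced group contains $V$. We shall use this for
subgroups $V\subset\FF_4$ and $F=x,\ x^3,\ x^5$. Up to constants,
$P_v=0,\ v^2x,\ v^2x^2+vx$, so that $Q(v)=0,\ v^3,\ v+v^2$, respectively.
\end{remark}

The pairs $(F,V)$ satisfying \eqref{Pv} were studied in much greater generality by
Lehr and Matignon \cite{LM}. We need only two elementary restrictions.

\begin{lemma}\label{conductor}
Let $p=2$, let $F$ be monic, and let $V\ne0$ satisfy \eqref{Pv}.
\begin{itemize}
\item[(i)] If $e$ is even, then $e=2$ and $V\subset\FF_4$.
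\item[(ii)] If $e\equiv3\pmod4$ and $q\ge4$, then $e=3$.
\end{itemize}
\end{lemma}

\begin{proof}
For $e\ge2$ and $v\ne0$ the leading term of $P_v$ is $\sqrt v\,x^{e-1}$. Hence
$\delta_vF$ has no terms of odd degree greater than $e-1$. If $e$ is even, the
coefficient of $x^{2e-3}$ in $\delta_vF$ is $v^2$. So $e=2$, and then
$v^2=\sqrt v$. If $e\equiv3\pmod 4$ and $F=x^{2e-1}+cx^{2e-3}+\dots$, the
coefficient of $x^{2e-5}$ is $v^4+cv^2$. For $e\ge7$ it must vanish on $V$, which
forces $q\le2$.
\end{proof}

The following bound extends that of \cite[Proposition 2.1]{GV1} to $p=2$.

\begin{proposition}\label{dimension}
The closed subset $H_g-H_g^0$ has dimension at most $g$, and so codimension at
least $g-1$. If $g=2$ and $p\ne2$, only finitely many curves have an automorphism
of order $5$.
\end{proposition}

\begin{proof}
Consider curves whose reduced group contains an element $\sigma$ of prime order
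$\ell$. Only finitely many $\ell$ occur, and we may assume that $\sigma$ is
$x\mapsto x+1$ or $x\mapsto\zeta x$. We count the double covers of the $x$-line to
which $\sigma$ lifts.

If $p\ne2$, there is one parameter for each free orbit of branch points, hence at
most $(2g+2)/\ell\le g+1$ parameters. If $p=2$, we use \eqref{AS}. A fixed branch
point $a$ contributes at most $e_a$ parameters, and a free orbit contributes
$e_a+1\le\ell e_a$. The total is again at most $g+1$.

The one-dimensional group of translations or homotheties commuting with $\sigma$
acts on these covers with finite stabilizers and preserves the isomorphism class
of the curve. So the dimension drops by at least one in $H_g$. For $g=2$,
$\ell=5$ and $p\ne2$ there is only one free orbit, which gives the last assertion.
\end{proof}

\begin{lemma}\label{g=2}
Let $g=p=2$. Outside a subset of $H_2$ of dimension one, the reduced group embeds
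in $S_3$. The locus $H_2-H_2^0$ is a prime divisor.
\end{lemma}

\begin{proof}
By \cite{Igu}, the right hand side of \eqref{AS} can be brought to one of the forms
$$
ax+\frac bx+\frac c{x+1}\ \ (abc\ne0),\qquad x^3+ax+\frac bx\ \ (b\ne0),\qquad
x^5+ax^3 .
$$
In the first case the reduced group is the stabilizer of $(a,b,c)$ in $S_3$. If it
is non-trivial, we may assume that $b=c$, and then $x\mapsto x+1$ lifts to an
involution. In the second case a reduced automorphism fixes $0$, $\infty$ and the
function $b/x$, so it is trivial. This proves the first assertion.

In the third case \eqref{Pv} holds for the $16$ roots of
$v^{16}+a^4v^8+a^2v^2+v$. A quadratic form on $\FF_2^4$ has a non-trivial zero, so
there is again an involution other than $\iota$.

Thus $H_2-H_2^0$ consists of the curves with an involution covering
$x\mapsto x+1$ in some coordinate. By Lemma \ref{free} we have
$H^1(\Z/2\Z,k[x]_{\le3})=0$, so $y$ in \eqref{weier} can be chosen invariant, and
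then $h,f\in k[x^2+x]$. Hence $H_2-H_2^0$ is the image of an open subset of a
vector space and is irreducible. It contains the two-dimensional family $b=c$, and
we conclude by Proposition \ref{dimension}.
\end{proof}

\section{Local comparison between the stack and the moduli space}\label{sec-local}

\begin{definition}
The index $n(C)$ of a hyperelliptic curve $C$ is the least positive integer $n$
such that $\GG^n$ is trivial on some open substack of $\HH_g$ containing $C$. For
$p>0$, let $n_p(C)$ be the largest power of $p$ dividing $n(C)$. For $p=0$, put
$n_p(C)=1$.
\end{definition}

The index divides $N$. The line bundle $\GG^m$ descends to an open subset
$U\subset H_g$ if and only if $n(C)$ divides $m$ for all $[C]\in U$.

Let $\chi_C$ be the character by which $\Gamma=\Aut(C)$ acts on the fibre of $\GG$.
In a suitable coordinate any automorphism has the form
$(x,y)\mapsto(ax+b,cy+r(x))$. By \eqref{eta}, the value of $\chi_C$ on it is
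\begin{equation}\label{chi}
c^{\eps}a^{-\eps(g+1)/2}.
\end{equation}
For $p>0$, let $\Gamma_p$ be a Sylow $p$-subgroup of $\Gamma$. We choose $x$ so
that the image of $\Gamma_p$ in the reduced group is a group of translations $V$,
of order $q$. If $V\ne0$, then $\infty$ is its only fixed point.

\begin{theorem}\label{local}
We have $n(C)={\rm ord}(\chi_C)\cdot n_p(C)$. For $p>0$ the second factor is as
follows.
\begin{itemize}
\item[(i)] Suppose that $p$ or $g$ is odd. Then $n_p(C)=q$ if $V$ fixes a branch
point of $C\to\P^1$, and $n_p(C)=1$ otherwise.
\item[(ii)] Suppose that $p=2$ and $g$ is even. Then $n_2(C)=1$ if $\Gamma_2$ is
isomorphic to a subgroup of $D_8$, and $n_2(C)=2$ otherwise.
\end{itemize}
\end{theorem}

The first assertion is an instance of the usual Galois descent of divisor classes
(compare \cite[\S9]{LS}). Let $R$ be the strictly henselian local ring of $\HH_g$
at $C$, with maximal ideal $\m$.

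\begin{lemma}\label{H1}
The index $n(C)$ is the order of the class of $\GG$ in $H^1(\Gamma,R^*)$. It equals
${\rm ord}(\chi_C)\cdot n_p(C)$. For $p>0$, the number $n_p(C)$ is the order of the
class of $\GG$ in $H^1(\Gamma_p,R^*)$.
\end{lemma}

\begin{proof}
The class of $\GG^n$ vanishes if and only if $\GG^n_R$ has an invariant generator.
By flat base change, the $R^\Gamma$-module $(\GG^n_R)^\Gamma$ is generated by the
stalk of $\Phi_*\GG^n$ at $[C]$. So an invariant generator exists if and only if
some element of this stalk does not vanish at $C$, that is, if and only if $n(C)$
divides $n$.

We have $R^*=k^*\times(1+\m)$. The component of our class in $\Hom(\Gamma,k^*)$ is
$\chi_C$, whose order is not divisible by $p$. By Hensel's lemma, $1+\m$ is
uniquely $\ell$-divisible for every prime $\ell\ne p$. Hence $H^1(\Gamma,1+\m)$
vanishes for $p=0$. For $p>0$ it is $p$-primary, so it injects into
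$H^1(\Gamma_p,1+\m)=H^1(\Gamma_p,R^*)$.
\end{proof}

To bound the index from below we use families over $k[[t]]$. An injective
homomorphism $w:V\to k$ defines a faithful action of $V$ on $k[[t]]$ by
\begin{equation}\label{action}
\sigma_v(t)=\frac{t}{1+w_vt},\qquad\text{that is,}\qquad
\sigma_v(u)=u+w_v\ \text{ for } u=1/t.
\end{equation}

\begin{lemma}\label{test}
Let $V\subset k$ be any finite subgroup, of order $q$, acting by \eqref{action}.
Let $\F$ be a family of hyperelliptic curves over $k[[t]]$ with closed fibre $C$,
let $\eta$ generate the pull-back of $\GG$, and let $j\in\Z$. Suppose that each
$\sigma_v$ lifts to an automorphism of $\F$ that multiplies $\eta$ by
$(\sigma_v(t)/t)^j$. Then $q$ divides $j\,n(C)$.
\end{lemma}

\begin{proof}
Put $n=n(C)$. A trivialization of $\GG^n$ near $C$ pulls back to a section
$a\eta^n$, with $a\in k[[t]]^*$, which is preserved by all the lifts. Hence
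$at^{jn}$ is $V$-invariant. The extension $k((t))/k((t))^V$ is totally ramified of
degree $q$, so $q$ divides the valuation $jn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $p\ne2$]
By Lemma \ref{H1} we may assume that $p>0$ and $V\ne0$, and we know that $n_p(C)$
divides $q$. If $\infty$ is not a branch point, then $p$ divides $2g+2$. So $p$
does not divide $N$, and $n_p(C)=1$.

If $\infty$ is a branch point, then $C$ has an equation
$y^2=\prod_i\prod_{v\in V}(x+v-a_i)$ of degree $2g+1$. Take $w_v=v$ in
\eqref{action} and put
$$
\sigma_v(x)=\frac{x+v+v^2t/2}{1+vt}.
$$
This defines an action of $V$ on $k[[t]][x]$, because it is the extension that
fixes $ux-u^2/2$. The family $y^2=\prod_i\prod_{v}(\sigma_v(x)-a_i)$ has closed
fibre $C$, and $\sigma_v$ acts on it fixing $y$. The relative differential $dx$ is
multiplied by $\sigma_v(t)/t$. So Lemma \ref{test} applies with $j=-\eps(g+1)/2$.
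Since $p$ divides $2g+1$, it does not divide $j$. Therefore $q$ divides $n(C)$.
\end{proof}

\section{Wild automorphisms in characteristic two}\label{sec-two}

In this section $p=2$. We first treat the cases in which the wild obstruction
vanishes.

\begin{proposition}\label{upper}
The number $n_2(C)$ divides $q$. It equals $1$ in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is odd and $\infty$ is not a branch point;
\item[(b)] $g$ is even and $q=2$;
\item[(c)] $g$ is even and $\Gamma_2\cong D_8$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the universal family $\varphi:\F\to\PP$ over $R$. The involution $\iota$
acts trivially on $R$ and $\PP$, and by $-1=1$ on $\LL$. So $\Gamma_2$ acts on
$\GG_R$ through $V$, and $n_2(C)$ divides $q$ by Lemma \ref{H1}.

The group $V$ acts semilinearly on the free $R$-modules $M_j=H^0(\PP,\LL^{-j})$,
$j=1,2$. Denote reduction modulo $\m$ by a bar. As $V$ has no non-trivial
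characters, $\overline M_j=k[x]_{\le j(g+1)}$ with the action by translations.

Let $M$ be a finite free $R$-module with a semilinear action of $V$, and suppose
that $\overline M$ is a free $k[V]$-module. Lifting a $k[V]$-basis and taking
translates, we get an $R$-basis of $M$ that is freely permuted by $V$. Then
$H^1(V,M)=0$, and $\det M$ has an invariant generator because $p=2$.

The determinant of $\pi_*(\omega_{\PP/R}^{-i})$ is equivariantly trivial for
$i\ge0$, since $PGL_2$ has no characters. By \eqref{defG}, we get
$\det M_\eps\cong\GG_R^{-\eps(g+1)-1}$, and the exponent is odd. So to prove that
$n_2(C)=1$ it suffices to find elements of $M_\eps$ with the following properties:
\begin{itemize}
\item they span a $V$-stable submodule, and their exterior product is invariant;
\item their reductions form a basis of $\overline M_\eps/k[x]_{\le d}$, for some
$d$ such that $q$ divides $d+1$.
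\end{itemize}
Indeed, by Lemma \ref{free} the previous paragraph then applies to the quotient of
$M_\eps$ by their span.

The lifts $y\in H^0(\PP,\varphi_*\OO_\F\otimes\LL^{-1})$ of the section $1$ of
$\OO_\PP$ form a torsor under $M_1$. Each of them satisfies an equation
$y^2+hy=f$ with $h\in M_1$ and $f\in M_2$, and $\iota(y)=y+h$. Replacing $y$ by
$y+r$ adds $r^2+hr$ to $f$ and does not change $h$. In particular, $h$ is
invariant.

In case (a), $\bar h$ has degree $g+1$, which is divisible by $q$. We take the
single element $h$, with $d=g$. In case (b), choose $r\in M_1$ with
$\deg\bar r=g+1$. We take the single element $r\cdot\sigma_v(r)$, where
$V=\{0,v\}$, with $d=2g+1$.

In case (c), let $\tau_1,\tau_2$ be involutions generating $\Gamma_2$, so that
$\tau_1\tau_2=\iota\tau_2\tau_1$. Let $v_1,v_2$ be their images in $V$. Put
$v_3=v_1+v_2$, and write $\sigma_i$ for $\sigma_{v_i}$. As $g+2$ is even,
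$\overline M_1$ is free over each subgroup of order two. Hence
$H^1(\langle\sigma_i\rangle,M_1)=0$, and for $i=1,2$ there is a $\tau_i$-invariant
lift $y_i$. Then $f_i=y_i^2+hy_i$ is $\sigma_i$-invariant. The element
$r=y_1+y_2\in M_1$ satisfies
\begin{equation}\label{trace}
r+\sigma_1r+\sigma_2r+\sigma_3r=(1+\tau_1)(1+\tau_2)(y_1+y_2)
=\tau_2y_1+\iota\tau_2y_1=h.
\end{equation}
Define elements of $M_2$ by
$$
s_1=f_1+r\,\sigma_1r,\qquad s_2=f_2+r\,\sigma_2r,\qquad s_3=r\,\sigma_3r .
$$
Each $s_i$ is $\sigma_i$-invariant. The equality $f_1+f_2=r^2+hr$ and
\eqref{trace} give $s_1+s_2+s_3=0$. It follows that
$$
s_0:=(1+\sigma_2)s_1=(1+\sigma_2)s_3=(1+\sigma_1)s_3=(1+\sigma_1)s_2 .
$$
So $s_0$ is invariant, the span of $s_0,s_1,s_2$ is $V$-stable, and
$s_0\wedge s_1\wedge s_2$ is invariant.

For $i=1,2,3$ the reduction $\bar s_i$ is a polynomial in $x^2+v_ix$. Thus
$$
\bar s_i=a_i(x^{2g+2}+v_ix^{2g+1})+\text{terms of degree at most } 2g .
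$$
The relations $\sum a_i=\sum a_iv_i=0$ force $a_i=av_i$ for some $a\in k$. If
$a=0$, then $\deg\bar r\le g$ by the definition of $s_3$. Hence
$\deg\bar h\le g$ and $\deg\bar f_1\le 2g$, and $C$ would be singular over
$\infty$. So $a\ne0$. Since $4$ divides $2g$, the leading term of $\bar s_0$ is
$av_1v_2v_3\,x^{2g}$. Therefore $\bar s_0,\bar s_1,\bar s_2$ form a basis of
$\overline M_2/k[x]_{\le2g-1}$, and we take $d=2g-1$.
\end{proof}

In the remaining cases we construct families as in Lemma \ref{test}. In the next
three statements $V$ may be any group of translations in the reduced group of $C$.
We keep the notation $F,e,P_v,Q$ of section \ref{sec-aux}. We assume that $e>0$ and
rescale $x$ so that $F$ is monic. An additive map $w:V\to k$ defines an action of
$V$ on $k[u,x]$ by $\sigma_v(u,x)=(u+w_v,x+v)$.

\begin{lemma}\label{glue}
Suppose that, for some injective $w$, there are polynomials
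$$
h=u+h_1(x),\qquad f=u^2F+uf_1(x)+f_2(x),\qquad r_v=uP_v+\rho_v(x),
$$
of degrees at most $e$, $2e$ and $e$ in $x$, such that
\begin{equation}\label{equiv}
\delta_vh=0,\qquad \delta_vf=r_v^2+hr_v\qquad(v\in V).
\end{equation}
Then $q$ divides $\eps\, n(C)$.
\end{lemma}

\begin{proof}
Put $u=1/t$ and consider the equation
$$
y^2+t\,h\,h_*\,y=t^2(f\,h_*^2+f_*\,h^2).
$$
It has the form \eqref{weier}, with coefficients in $k[[t]]$. For $t=0$ it becomes
the equation $y^2+h_*y=h_*^2F+f_*$ of $C$. By \eqref{equiv} and the invariance of
$h_*$ and $f_*$, the automorphism $\sigma_v$ lifts to this family by
$uy\mapsto uy+r_vh_*$, that is,
$$
y\mapsto\frac{\sigma_v(t)}{t}\,(y+t\,r_vh_*).
$$
The differential $dx$ is preserved, so Lemma \ref{test} applies with $j=\eps$.
\end{proof}

\begin{lemma}\label{e=2}
If $e=2$, then $q$ divides $\eps\, n(C)$.
\end{lemma}

\begin{proof}
By Lemma \ref{conductor}, $V\subset\FF_4$, so $x^4+x$ is invariant. Take $w_v=v$ and
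$$
h=u+x,\qquad f=h^2F+(x^4+x)h,\qquad r_v=hP_v .
$$
The two terms $x^5$ in $f$ cancel, and \eqref{equiv} follows from \eqref{Pv}. Now
apply Lemma \ref{glue}.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $g$ is even, that $q=4$, and that the preimage of $V$ in $\Aut(C)$ is
not isomorphic to $D_8$. Then $n(C)$ is even.
\end{proposition}

\begin{proof}
It suffices to construct the polynomials of Lemma \ref{glue}. The number $e$ is
odd, because $4$ divides $g+1-e$. Every additive map $V\to k$ is the restriction of
a unique polynomial of the form $ax+bx^2$.

If $e=1$, then $F=x$ and $P_v$ is a constant. Let $f_2$ be the polynomial of the
above form with $f_2(v)=v^4$ on $V$. Take $w_v=v$ and
$$
h=u+x,\qquad f=uxh+f_2,\qquad r_v=P_vh+v^2 .
$$
Then $\delta_vf=vh^2+v^2h+v^4=r_v^2+hr_v$, as required.

Now let $e\ge3$. By Lemma \ref{conductor}, either $e=3$ or $e\equiv1\pmod4$. We
take $P_0=0$ and recall that $P_v=\sqrt v\,x^{e-1}+\dots$. Write
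$\sqrt v=\gamma v^2+\gamma'v$ on $V$. Here $\gamma\ne0$, since the equation
$\sqrt v=\gamma'v$ has at most two solutions. For a function $\xi$ on $V$ with
values in $k[u,x]$, put
$\partial\xi(v,v')=\xi_v+\sigma_v\xi_{v'}+\xi_{v+v'}$. By \eqref{Pv}, the
$2$-cocycle $\kappa=\partial P$ has values in $\FF_2$, and $\kappa(v,v)=Q(v)$.

\smallskip
\emph{Step 1.} Let $\Sigma$ be the vector space of triples $(w,\alpha,c)$, where
$w,\alpha:V\to k$ are additive and $c\in k$, such that
\begin{equation}\label{Sigma}
v\,\alpha_v+\sqrt v\,w_v=c\,Q(v)\qquad(v\in V).
\end{equation}
We claim that $\dim\Sigma=2$, and that the subspace $c=0$ is spanned by
$(v,\sqrt v,0)$.

Suppose that $c=0$, and write $\alpha_v=a\sqrt v+bv$. Then $w_v=av+bv\sqrt v$. The
function $v^3$ is not additive on $V$, so $b=0$. This proves the second assertion.
The first follows, because \eqref{Sigma} consists of three linear equations in five
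unknowns.

\smallskip
\emph{Step 2.} Consider triples $(w,h_1,\rho)$, where $w$ is additive,
$\deg h_1\le e-1$ and $\deg\rho_v\le e$, such that
\begin{equation}\label{linear}
\delta_vh_1=w_v,\qquad
\partial\rho(v,v')=\kappa(v,v')h_1+w_v\,\sigma_vP_{v'}.
\end{equation}
They form a vector space. In terms of $h=u+h_1$ and $r_v=uP_v+\rho_v$, the
equations say that $h$ is invariant and $\partial r=\kappa h$.

Write $h_1=cx^{e-1}+\dots$ and $\rho_v=\alpha_vx^e+\beta_vx^{e-1}+\dots$. In degrees
$e$ and $e-1$, the second equation says that $\alpha$ is additive and that
\begin{equation}\label{beta}
\partial\beta(v,v')=c\,\kappa(v,v')+w_v\sqrt{v'}+v\,\alpha_{v'}.
\end{equation}
Putting $v=v'=0$ gives $\beta_0=0$. Putting $v=v'$ then gives
$(w,\alpha,c)\in\Sigma$. We claim that every element of $\Sigma$ arises in this way.

Whenever the first equation in \eqref{linear} holds, the right hand side of the
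second is a $2$-cocycle, since it equals $\kappa h+\partial(uP)$. If $e=3$, the
first equation can be solved for every $w$, and then the second can be solved
because $k[x]_{\le3}$ is free. So the triples that arise form a subspace of
$\Sigma$ of dimension at least two, which proves the claim.

If $e\equiv1\pmod4$, start with $(w,\alpha,c)\in\Sigma$. Let $h_1$ be the sum of
$cL^{(e-1)/4}$, with $L$ as in Lemma \ref{free}, and of the polynomial $ax+bx^2$
representing $w$. The right hand side of \eqref{beta} is a $2$-cocycle with values
in $k$, and it vanishes for $v=v'$. The central extension that it defines has
exponent two and therefore splits. So \eqref{beta} has a solution $\beta$.
Subtracting $\partial(\alpha x^e+\beta x^{e-1})$ from the right hand side of the
second equation in \eqref{linear}, we are left with a $2$-cocycle in the free
module $k[x]_{\le e-2}$. It is a coboundary, and the claim follows.

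\smallskip
\emph{Step 3.} Take any solution of \eqref{linear}. As $\partial r=\kappa h$ and
$\kappa^2=\kappa$, the function $v\mapsto r_v^2+hr_v$ is a $1$-cocycle. After
adding $\delta_v(u^2F)$, it takes values in
$k[x]_{\le2e+1}+u\,k[x]_{\le2e+1}$. This module is an extension of two free
modules, because $4$ divides $2e+2$. So there are $f_1,f_2\in k[x]_{\le2e+1}$ such
that $f=u^2F+uf_1+f_2$ satisfies \eqref{equiv}. It remains to control their
coefficients of $x^{2e+1}$.

Comparing the coefficients of $u^1$ and $u^0$ in \eqref{equiv}, we get
\begin{align}
\delta_vf_1&=\rho_v+h_1P_v,\label{f1}\\
\delta_vf_2&=\rho_v^2+h_1\rho_v+w_v^2\,\sigma_vF+w_v\,\sigma_vf_1.\label{f2}
\end{align}
Since $4$ divides $2e-2$, multiplication by $x^{2e-2}$ identifies the $V$-modules
$k[x]_{\le3}$ and $k[x]_{\le2e+1}/k[x]_{\le2e-3}$. Since $e<2e-2$, the right hand
side of \eqref{f1} corresponds to the constant $c\sqrt v$. Hence $f_1$ corresponds
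to $c(\gamma x^2+\gamma'x)$ plus a constant. In particular $\deg f_1\le 2e$, and the
coefficient of $x^{2e}$ in $f_1$ is $c\gamma$. Let $b$ be the coefficient of
$x^{2e+1}$ in $f_2$. In degree $2e$, equation \eqref{f2} reads
\begin{equation}\label{obstruction}
b\,v=\alpha_v^2+c\gamma\,w_v\qquad(v\in V).
\end{equation}

\smallskip
\emph{Step 4.} By Steps 2 and 3, it is enough to find $(w,\alpha,1)\in\Sigma$ such
that $\alpha^2=\gamma w$ and $w$ is injective. If $Q=0$, take $w_v=\gamma v$ and
$\alpha_v=\gamma\sqrt v$.

Otherwise, since $D_8$ is excluded, $Q$ vanishes on at most one non-zero element of
$V$. By Step 1 there is a triple $(w',\alpha',1)\in\Sigma$. By
\eqref{obstruction}, we have $(\alpha'_v)^2+\gamma w'_v=b'v$ for some $b'\in k$.
For $z\in k$, the triple $(w,\alpha,1)=(w'+zv,\alpha'+z\sqrt v,1)$ lies in
$\Sigma$ and satisfies
$$
\alpha_v^2+\gamma w_v=(b'+z^2+\gamma z)\,v .
$$
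So there are two triples with $\alpha^2=\gamma w$, and their first components
differ by $\gamma v$. For either triple, $w_v=0$ implies $\alpha_v=0$, and then
$Q(v)=0$ by \eqref{Sigma}. There is at most one such $v\ne0$, and the two maps $w$
cannot both vanish on it. Hence one of them is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local} for $p=2$]
Let $V=\Gamma_2/\langle\iota\rangle$ again. By Proposition \ref{upper} we may assume
that $V\ne0$.

Let $g$ be odd. Then $e$ is even. If $e=0$, Proposition \ref{upper}(a) applies. If
$e>0$, then $e=2$ by Lemma \ref{conductor}, and $n_2(C)=q$ by Lemma \ref{e=2} and
Proposition \ref{upper}.

Let $g$ be even. Then $n_2(C)\le2$, because $n(C)$ divides $4g+2$. The group
$\Gamma_2$ embeds in $D_8$ if and only if $q\le2$ or $\Gamma_2\cong D_8$, and then
$n_2(C)=1$ by Proposition \ref{upper}. Otherwise $V$ has a subgroup of order four
whose preimage is not isomorphic to $D_8$. This is clear for $q=4$. For $q\ge8$,
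the commutator pairing on $V$ is alternating and so has an isotropic plane, whose
preimage is abelian. Proposition \ref{lower}, applied to this subgroup, gives
$n_2(C)=2$.
\end{proof}

\section{Picard group and class groups of the moduli space}\label{sec-global}

Now $k$ is again an arbitrary field. The singular locus of $H_g$ has codimension at
least two, and $\HH_g$ is smooth. So pulling back from the regular locus gives
inclusions
$$
\Pic(H_g)\subset\Cl(H_g)\subset\Pic(\HH_g)=\langle\GG\rangle\cong\Z/N\Z .
$$
The class $\GG^m$ lies in $\Cl(H_g)$ if and only if it descends outside a closed
subset of codimension at least two. Put
$$
d=\begin{cases}2&\text{if $p\ne2$, and $g$ is odd or $g=2$,}\\
1&\text{otherwise.}\end{cases}
$$

\begin{theorem}\label{main}
Let $k$ be any field and let $g\ge2$.
\begin{itemize}
\item[(i)] The group $\Cl(H_g)$ is cyclic of order $N/d$ with generator $\GG^d$. In
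particular, $\Cl(H_g)=\Pic(\HH_g)$ for $p=2$.
\item[(ii)] If $p=2$ and $g\equiv3\pmod4$, then $\Pic(H_g)$ has order two and is
generated by $\GG^{4g+2}$. In all other cases $\Pic(H_g)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The largest open subset to which $\GG^m$ descends is the one over which
$\Phi^*\Phi_*\GG^m\to\GG^m$ is surjective. Its formation commutes with field
extensions, so we may assume that $k$ is algebraically closed.

(i) Let $g\ge3$. By Proposition \ref{dimension}, only curves in $H_g^0$ matter. For
them, $n(C)$ is the order of $\chi_C(\iota)=(-1)^\eps$ in $k^*$, which is $d$.

Let $g=2$, so that $n(C)$ divides $10$. By Lemma \ref{H1}, it also divides
$|\Aut(C)|$. If $p=2$, Lemma \ref{g=2} and Theorem \ref{local}(ii) show that
$n(C)=1$ outside a subset of codimension two. If $p\ne2$, then $n(C)$ divides $2$
outside a finite set, by Proposition \ref{dimension}. On the divisor formed by the
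curves $y^2=\prod_{i=1}^3(x^2-a_i)$ the index is even, because $\chi_C$ takes the
value $-1$ on $(x,y)\mapsto(-x,y)$.

(ii) The group $\Pic(H_g)$ is generated by $\GG^n$, where $n$ is the least common
multiple of all indices. We know that $n$ divides $N=(2g+1)\cdot 4/\eps$. We compute
$n$ using Theorem \ref{local} and \eqref{chi}. The $a_i$ below are distinct and
non-zero.

Let $p\ne2$. Write $2g+1=mq$, where $p\nmid m$ and $q$ is a power of $p$ ($q=1$ if
$p=0$). The curve $y^2=\prod_{i=1}^{q}(x^m-a_i)$ has the automorphisms
$(\zeta x,y)$ with $\zeta^m=1$. Since $m$ is prime to $g+1$, they show that $m$
divides $n$. If $q>1$, a curve branched at $\infty$ and along $m$ cosets of a
subgroup of $k$ of order $q$ shows that $q$ divides $n$. For even $g$, the
automorphism $(-x,y)$ of $y^2=\prod_{i=1}^{g+1}(x^2-a_i)$ shows that $2$ divides
$n$. For odd $g$, the automorphism $(-x,\sqrt{-1}\,y)$ of
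$y^2=x\prod_{i=1}^g(x^2-a_i)$ shows that $4$ divides $n$. Thus $n=N$.

Let $p=2$. The automorphisms $(\zeta x,y)$ of $y^2+y=x^{2g+1}$ show that $2g+1$
divides $n$. For the $2$-part we use the curves of Remark \ref{examples}. If $g$ is
even, take $V=\FF_4$, with $F=x$ for $g\equiv0\pmod4$ and $F=x^5$ for
$g\equiv2\pmod4$. The preimage of $V$ has order $8$ and is not dihedral. So
$n_2(C)=2$ and $n=N$. If $g\equiv1\pmod4$, take $V=\FF_4$ and $F=x^3$. Then
$n_2(C)=4$ and $n=N$.

Finally, let $g\equiv3\pmod 4$. Taking $V=\FF_2$ and $F=x^3$, we see that $n$ is
even. Conversely, let $C$ be any curve with $n_2(C)>1$. By Theorem \ref{local}(i)
and Lemma \ref{conductor}, we have $e=2$ and $n_2(C)=q$. But $q$ divides
$g+1-e=g-1$, so $q=2$. Hence $n=N/2=4g+2$.
\end{proof}

\begin{corollary}\label{localclass}
Let $k$ be algebraically closed. The class group of the local ring of $H_g$ at a
closed point $[C]$ is cyclic of order $n(C)/\gcd(n(C),d)$, with $n(C)$ given by
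Theorem \ref{local}. In particular, this ring is factorial if and only if $n(C)$
divides $d$.
\end{corollary}

\begin{proof}
This group is the quotient of $\Cl(H_g)=\langle\GG^d\rangle$ by the classes that
are Cartier at $[C]$.
\end{proof}

For a scheme $S$, let $\HH_{g,S}$ be the stack of hyperelliptic curves over $S$ and
let $H_{g,S}$ be its coarse moduli space.

\begin{corollary}\label{base}
Let $S$ be a normal integral noetherian scheme with function field $K$. Then
$$
\Cl(H_{g,S})\cong\Cl(S)\oplus\Cl(H_{g,K}),\qquad
\Pic(H_{g,S})\cong\Pic(S)\oplus\Pic(H_{g,K}).
$$
In particular, $\Pic(H_{g,\Z})=0$ for all $g\ge2$.
\end{corollary}

\begin{proof}
We regard divisor classes as reflexive sheaves of rank one. By Proposition
\ref{stack}, the stack $\HH_{g,S}$ is normal, its vertical prime divisors are the
pull-backs of the prime divisors of $S$, and the units on its generic fibre are
constant. So there is an exact sequence
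$$
0\to\Cl(S)\to\Cl(\HH_{g,S})\to\Pic(\HH_{g,K})\to0 .
$$
It is split by $\GG$, because $\GG^N$ is trivial over $\Z$.

The space $H_{g,S}$ is normal, with generic fibre $H_{g,K}$. A reflexive sheaf of
rank one on it is invertible outside codimension two. Since $\Phi$ is a
homeomorphism and $\Phi_*\OO=\OO$, pull-back embeds $\Cl(H_{g,S})$ into
$\Cl(S)\oplus\langle\GG\rangle$. The image contains $\Cl(S)$. Its projection to
$\langle\GG\rangle$ is $\Cl(H_{g,K})$, because divisors on the generic fibre extend.
This proves the first formula.

Suppose that a line bundle on $H_{g,S}$ corresponds to a pair $(E,\GG^m)$. Then
$\GG^m\in\Pic(H_{g,K})$, and $E$ is invertible, because it becomes so on the
faithfully flat $S$-stack $\HH_{g,S}$. Conversely, all of $\Pic(S)$ occurs. If
$\Pic(H_{g,K})\ne0$, then $S$ is an $\FF_2$-scheme, and the generator
$\GG^{4g+2}$ is obtained by pull-back along $H_{g,S}\to H_{g,\FF_2}$.
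\end{proof}

\begin{remark}
For odd $g$ the Hodge line bundle $\lambda$ is an odd power of $\GG$ over
$\mathbb{Q}$, by \cite[Corollary 4.4]{GV1}. The exact sequence above shows that the
same holds over $\Z$. So the non-trivial line bundle in Theorem \ref{main}(ii) is
$\lambda^{4g+2}$.
\end{remark}

We end with the application to tautological families. Such a family over an open
subset $U\subset H_g$ is a section of $\Phi$ over $U$. For $p\ne2$ and even $g$
there is none over any non-empty $U$ (see \cite[\S6]{GV2}). The following result
completes \cite[Theorem 3.12]{GV1}.

\begin{theorem}\label{taut}
A tautological family over $H_g^0$ exists if and only if $g=2$ and $p=2$. If $p=2$,
then for every $g$ there is a tautological family over each affine open subset of
$H_g^0$.
\end{theorem}

\begin{proof}
Over $H_g^0$ the morphism $\Phi$ is a gerbe banded by $\Z/2\Z$. If $p=2$ and $U$ is
affine, then $H^2_{\text{\'et}}(U,\Z/2\Z)=0$ by the Artin--Schreier sequence, so the
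gerbe has a section over $U$. For $g=p=2$ the variety $H_2$ is affine by
\cite{Igu}. By Lemma \ref{g=2} and the finiteness of $\Cl(H_2)$, the complement of
$H_2^0$ is the zero set of a function. Hence $H_2^0$ is affine and carries a
tautological family.

The case $g=2$, $p\ne2$ was recalled above. So let $g\ge3$, and suppose that there
is a section $H_g^0\to\Phi^{-1}(H_g^0)$. We may assume that $k$ is algebraically
closed. The section is a finite \'etale cover of degree two, and $\iota$ exchanges
the two points of each fibre. By Proposition \ref{dimension} and Zariski--Nagata
purity, it extends to a finite \'etale cover of the smooth stack $\HH_g$. As
$\HH_g$ is connected, $\iota$ acts non-trivially on every fibre of the extension.
So for every curve $C$ there is a homomorphism $\Aut(C)\to\Z/2\Z$ that is
non-trivial on $\iota$.

This is impossible, because $\iota$ is a square in $\Aut(C)$ for some $C$. For
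$p\ne2$, use the automorphism $(-x,\sqrt{-1}\,y)$ of
$y^2=x\prod_{i=1}^g(x^2-a_i)$. For $p=2$, apply Remark \ref{examples} to
$V=\{0,v\}$ with $v\in\FF_4-\FF_2$, taking $F=x^3$ for odd $g$ and $F=x^5$ for even
$g$. In both cases $Q(v)=1$.
\end{proof}

\begin{thebibliography}{GV2}

\bibitem[AbV]{AbV} D. Abramovich, A. Vistoli, \emph{Compactifying the space of
stable maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[AV]{AV} A. Arsie, A. Vistoli, \emph{Stacks of cyclic covers of projective
spaces}, Compos. Math. \textbf{140} (2004), 647--666.

\bibitem[Ber]{Ber} J. Bertin, \emph{Quelques remarques sur le champ des courbes
hyperelliptiques en caract\'eristique deux}, arXiv:math/0411382.

\bibitem[Cor]{Cor} M. Cornalba, \emph{The Picard group of the moduli stack of stable
hyperelliptic curves}, Rend. Lincei Mat. Appl. \textbf{18} (2007), 109--115.

\bibitem[FO]{FO} W. Fulton, M. Olsson, \emph{The Picard group of
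$\mathcal{M}_{1,1}$}, Algebra Number Theory \textbf{4} (2010), 87--104.

\bibitem[GV1]{GV1} S. Gorchinskiy, F. Viviani, \emph{Picard group of moduli of
hyperelliptic curves}, Math. Z. \textbf{258} (2008), 319--331; arXiv:math/0609705.

\bibitem[GV2]{GV2} S. Gorchinskiy, F. Viviani, \emph{Families of hyperelliptic
curves}, arXiv:math/0511627.

\bibitem[Igu]{Igu} J. Igusa, \emph{Arithmetic variety of moduli for genus two},
Ann. of Math. \textbf{72} (1960), 612--649.

\bibitem[KM]{KM} S. Keel, S. Mori, \emph{Quotients by groupoids}, Ann. of Math.
\textbf{145} (1997), 193--213.

\bibitem[LM]{LM} C. Lehr, M. Matignon, \emph{Automorphism groups for $p$-cyclic
covers of the affine line}, Compos. Math. \textbf{141} (2005), 1213--1237.

\bibitem[Liu]{Liu} Q. Liu, \emph{Mod\`eles entiers des courbes hyperelliptiques sur
un corps de valuation discr\`ete}, Trans. Amer. Math. Soc. \textbf{348} (1996),
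4577--4610.

\bibitem[LK]{LK} K. L{\o}nsted, S. L. Kleiman, \emph{Basics on families of
hyperelliptic curves}, Compositio Math. \textbf{38} (1979), 83--111.

\bibitem[LS]{LS} D. Lorenzini, S. Schr\"oer, \emph{Moderately ramified actions in
positive characteristic}, arXiv:1904.08371.

\bibitem[Pla]{Pla} M. Planat, \emph{Picard groups of marked and unordered
configurations on the projective line in arbitrary characteristic after a table of
Grothendieck}, arXiv:2612.15142.

\end{thebibliography}

\end{document}
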